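\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title[Minimal Exponents]{Minimal Exponents of Weighted Homogeneous Complete Intersections}
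\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the minimal exponent of a weighted homogeneous complete intersection with arbitrary singularities from the weights, the degrees, and the singularities outside the origin. This gives in particular the formula expected by Chen, Dirks, and Musta\c{t}\u{a} for arbitrary weights, and shows that their transversality hypothesis is unnecessary for isolated Du Bois singularities. The proof uses a measure attached to the lowest Hodge piece of the vanishing cycles, together with its behavior under a vector field having weights of both signs. We also give a condition under which the corresponding root of the Bernstein-Sato polynomial is simple.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $X=\C^n$, with coordinates $x_1,\dots,x_n$ having positive integer weights $w_1,\dots,w_n$, where $n\ges2$. Let $Z\subset X$ be the subscheme defined by a regular sequence of weighted homogeneous polynomials $f_1,\dots,f_r$ of degrees $d_1\les\cdots\les d_r$. We assume that the embedding is minimal, that is, $f_j\in\mm^2$ with $\mm=(x_1,\dots,x_n)$. Put
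$$|w|=\sum_iw_i,\qquad|d|=\sum_jd_j,\qquad H_j={\rm div}(f_j).$$
The {\it minimal exponent} $\tal_Z$ was introduced by Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO}. It refines the log canonical threshold, and it governs the higher Du Bois and higher rational singularities of $Z$, see \cite{CDMO}, \cite{CDM1}, \cite{MP2}. By Dirks \cite{Di}, $-\tal_Z$ is the largest root of $b_Z(s)/(s+r)$, where $b_Z(s)$ is the Bernstein-Sato polynomial of the ideal $(f_1,\dots,f_r)$ in the sense of \cite{BMS}. We denote by $\tal'_Z$ the minimal exponent of $Z\setminus\{0\}$ in $X\setminus\{0\}$. This is $\infty$ if the singularity is isolated.
\sk
For an isolated hypersurface singularity it is classical that $\tal_Z=|w|/d_1$. The difficulty in higher codimension comes from the differences between the degrees. Chen, Dirks, and Musta\c{t}\u{a} \cite{CDM2} proved
$$\tal_Z\les\min(\al_1,\dots,\al_r)\quad\hbox{with}\quad\al_i:=i+\frac{|w|-d_1-\cdots-d_i}{d_i}.
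\leqno(0.1)$$
They obtained the equality when all the weights are $1$ and the $H_j$ are smooth and transversal outside the origin. They expected that it holds for any weights under such a transversality condition. Chen, Dirks, and Olano \cite{CDO} then determined which isolated weighted homogeneous complete intersections are $k$-Du Bois or $k$-rational. This gives the integer part of $\tal_Z$ for isolated singularities with $|w|\ges|d|$. Our main result is the following, where nothing is assumed about the singularities of $Z$ or of the $H_j$.
\ms\nin
{\bf Theorem~1.} {\it If $|w|\ges|d|$, then}
$$\tal_Z=\min\Bigl(\tal'_Z,\,\,r+\frac{|w|-|d|}{d_r}\Bigr).$$
\sk
If all the weights are $1$, this covers the cones over all complete intersections of Fano or Calabi-Yau multidegree. For cones over projective hypersurfaces the formula is known, see \cite{Pa}.
\sk
In the remaining case $\tal_Z$ is the log canonical threshold, and the answer follows easily from the summation formula for multiplier ideals \cite{Ta}, \cite{JM}. Let $P$ be the set of $c\in\R_{\ges0}^r$ such that $\bigl(X,\sum_jc_jH_j\bigr)$ is log canonical outside the origin.
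\ms\nin
{\bf Theorem~2.} {\it If $|w|<|d|$, then}
$$\tal_Z=\max\Bigl\{\sum_jc_j\,\Big|\,c\in P,\,\,\sum_jc_jd_j\les|w|\Bigr\}.$$
\sk
The two theorems together confirm the above expectation.
\ms\nin
{\bf Corollary~1.} {\it If $\bigl(X,\sum_jH_j\bigr)$ is log canonical outside the origin, then
$$\tal_Z=\min(\tal'_Z,\al_1,\dots,\al_r).$$
In particular, {\rm(0.1)} is an equality for any weights if the $H_j$ are smooth and transversal outside the origin.}
\ms
By Theorem~1 no transversality is needed for an isolated singularity with $|w|\ges|d|$. It cannot be omitted if $|w|<|d|$, see Example~(4.2) below. We also get the following, where the first assertion extends the criterion of \cite{CDO} to non-isolated singularities.
\ms\nin
{\bf Corollary~2.} (i) {\it For $k\in\N$, the singularities of $Z$ are $k$-Du Bois if and only if those of $Z\setminus\{0\}$ are $k$-Du Bois and $|w|-|d|\ges kd_r$. The same holds for $k$-rational singularities, with the strict inequality.}
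\sk\nin
(ii) {\it Assume $|w|\ges|d|$ and $\tal'_Z\ges\al_r$. Let $h_j\in\mm^2$ be polynomials such that every monomial of $h_j-f_j$ has weighted degree greater than $d_j$. Then the complete intersection germ defined by $h_1,\dots,h_r$ at the origin has minimal exponent $\al_r$.}
\ms
The argument gives moreover some information on the multiplicity.
\ms\nin
{\bf Theorem~3.} {\it Assume $|w|>|d|$, $\al_r<\tal'_Z$, and $\al_r\notin\Z$. Then $-\al_r$ is a simple root of $b_Z(s)$.}
\ms
For the proof of Theorem~1 we pass to the function $g=\sum_jy_jf_j$ on $X\times(\C^r\setminus\{0\})$, as in \cite{CDMO}. Near a general point of $\{0\}\times\C^r$ the given grading does not make $g$ weighted homogeneous with nonnegative weights, unless the $d_j$ coincide. So the usual calculation with the Euler field does not determine the exponent. We construct instead a locally finite measure on the locus where the minimal exponent of $g$ is attained. It is multiplied by an explicit factor under each diagonal flow preserving $g$ up to a constant, and its local finiteness gives the desired inequality.
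\sk
The support of this measure is a center of minimal exponent of the kind studied by Schnell and Yang \cite{SY}. The positivity of the polarization on the lowest Hodge piece was applied to Archimedean zeta functions and Bernstein-Sato roots in \cite{DLY}, \cite{DY}. For homogeneous polynomials, the Euler field is combined with the strict support decomposition of the weight graded vanishing cycles in \cite[3.5 and 3.8]{Sa5}.
\sk
Section~1 collects what we need about minimal exponents and Hodge modules. In Section~2 we construct the measure and deduce the lower bound. The theorems and corollaries are proved in Section~3, and Section~4 contains examples.

\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
In this section we state the known results that are used later, and fix the notation.
\ms\nin
{\bf 1.1.~Minimal exponents.} Let $g$ be a nonzero regular function on a smooth irreducible complex variety $Y$, and $b_g(s)$ be its Bernstein-Sato polynomial. The minimal exponent $\tal(g)$ is the negative of the largest root of $b_g(s)/(s+1)$. It is a positive rational number, except that we set $\tal(g)=\infty$ if the divisor of $g$ is smooth or empty. It is the minimum of the local invariants $\tal_z(g)$ for $z\in Y$.
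\sk
With the notation of the introduction, put
$$g=\sum_jy_jf_j,\qquad U=X\times(\C^r\setminus\{0\}),\qquad U'=(X\setminus\{0\})\times(\C^r\setminus\{0\}).$$
By \cite{CDMO} we have
$$\tal_Z=\tal(g|_U),\qquad\tal'_Z=\tal(g|_{U'}),\qquad\min(\tal_Z,r)=\lct(X,Z).
\leqno(1.1.1)$$
The first two equalities may be taken as definitions here. Because of the $\C^*$-action, $\tal_Z$ and $\lct(X,Z)$ coincide with the local invariants at the origin. It is also shown in \cite{CDMO} that the local minimal exponent is lower semicontinuous along a section of a family of complete intersections of fixed codimension in smooth varieties.
\sk
We use the upper bound of \cite{CDM2} in the following form. Let $h_1,\dots,h_r\in\mm^2$ be polynomials defining a complete intersection of codimension $r$ near $0$, and assume that the lowest weighted degree of a monomial of $h_j$ is $d_j$. Then its minimal exponent at $0$ is at most $\min(\al_1,\dots,\al_r)$.
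\ms\nin
{\bf 1.2.~Vanishing cycles.} Let $g$ be any function on $Y$ as in (1.1). The direct image of $\Oc_Y$ under the graph embedding is
$$\B=\bigoplus_{k\ges0}\Oc_Y\,\dd_t^k\delta,\qquad\hbox{with}\quad F_p\B=\bigoplus_{k\les p}\Oc_Y\,\dd_t^k\delta.$$
Here $t\delta=g\delta$, and $\xi\delta=-(\xi g)\dd_t\delta$ for a vector field $\xi$ on $Y$. Let $V$ be the Kashiwara-Malgrange filtration, indexed so that $N:=\dd_tt-\ga$ is nilpotent on $\Gr_V^{\ga}\B$. By \cite{Sa6} (see also \cite{MP1}) we have, for $p\in\N$ and $\ga\in(0,1]\cap\Q$,
$$\tal_z(g)\ges p+\ga\iff\dd_t^p\delta\in V^{\ga}\B\,\,\,\hbox{near}\,\,z.
\leqno(1.2.1)$$
Put
$$\Phi=\bigoplus_{0\les\ga<1}\Gr_V^{\ga}\B,\qquad F_k\Phi=F_{k+1}\Gr_V^0\B\oplus\bigoplus_{0<\ga<1}F_k\Gr_V^{\ga}\B.$$
Up to a shift of $F$, this filtered $\D_Y$-module underlies the mixed Hodge module of vanishing cycles of $g$, see \cite{Sa1}, \cite{Sa2}. Its weight filtration $W$ satisfies $NW_l\subset W_{l-2}$. Each $(\Gr^W_l\Phi,F)$ is a direct sum of filtered $\D_Y$-modules underlying polarizable Hodge modules with strict support.
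\sk
Assume $\al:=\tal(g)<\infty$, and write $\al=p+\ga$ with $p\in\N$, $\ga\in[0,1)$. By (1.2.1) we have
$$F_{p-1}\B\subset V^1\B,\qquad F_p\B\subset V^{\ga}\B.
\leqno(1.2.2)$$
(If $\ga=0$, then $p\ges1$, and the second inclusion follows from the first by applying $\dd_t$.) So we have a section
$$u:=[\dd_t^p\delta]\in\Gamma(Y,\Gr_V^{\ga}\B).$$
Using (1.2.1) again, we see that its support is the nonempty set
$$\Sigma:=\{z\in Y\mid\tal_z(g)=\al\}.
\leqno(1.2.3)$$
Put $q=p$ if $\ga>0$, and $q=p-1$ if $\ga=0$. In both cases (1.2.2) gives
$$u\in F_q\Phi,\qquad F_{q-1}\Phi=0.
\leqno(1.2.4)$$
\sk
We will also need the following consequence of \cite{Sa4}:
$$\hbox{$-\al$ is a simple root of $b_g(s)/(s+1)$ if $Nu=0$.}
\leqno(1.2.5)$$
Indeed, $b_g(s)/(s+1)$ is the minimal polynomial of $s=-\dd_tt$ on $G/\dd_t^{-1}G$, where $G=\D_Y\langle s,t,\dd_t^{-1}\rangle\delta$ in the microlocalization of $\B$. We have $G\subset V^{\al}$ and $\dd_t^{-1}G\subset V^{\al+1}$. So the generalized eigenspace for $-\al$ is $\Gr_V^{\al}G$, and $\dd_t^p$ identifies it with $\D_Y[N]u$.
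\ms\nin
{\bf 1.3.~Euler fields.} Let $\xi$ be a vector field on $Y$ with $\xi g=cg$ for a constant $c$. Then $\xi\delta=-c\,\dd_tt\,\delta$. Since $\dd_t^k(\dd_tt)=(\dd_tt+k)\dd_t^k$, we get
$$(\xi+c\,\dd_tt)(h\,\dd_t^k\delta)=(\xi h-ckh)\,\dd_t^k\delta\qquad(h\in\Oc_Y).
\leqno(1.3.1)$$
In particular,
$$\xi u=-c(\al+N)u.
\leqno(1.3.2)$$
The operator $\xi+c\,\dd_tt$ preserves $V$ and $W$, and it preserves $F$ by (1.3.1). On $\Gr^W_l\Gr_V^{\ga}\B$ the operator $\dd_tt$ is a scalar, for each $\ga\in[0,1)$. Hence
$$\xi(F_k\Gr^W_l\Phi)\subset F_k\Gr^W_l\Phi\qquad(k,l\in\Z).
\leqno(1.3.3)$$
\sk\nin
{\bf 1.4.~The lowest Hodge piece.} Let $(M,F)$ be the filtered {\it right} $\D_Y$-module underlying a polarizable Hodge module with strict support $T$. On a smooth dense Zariski open subset $T^{\circ}\subset T$ it comes from a polarized variation of Hodge structure $(\Hc,\nabla,F)$. Over $T^{\circ}$, the sections of $M$ annihilated by the ideal of $T$ form the sheaf $\omega_{T^{\circ}}\otimes\Hc$, and the induced filtration is the Hodge filtration up to a shift. A vector field $\xi$ on $Y$ which is tangent to $T$ acts on this sheaf by
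$$(\eta\otimes v)\,\xi=-L_{\xi}\eta\otimes v-\eta\otimes\nabla_{\xi}v,
\leqno(1.4.1)$$
where $L_{\xi}$ is the Lie derivative on $T^{\circ}$.
\sk
Let $\sigma$ be a section of the lowest nonzero piece $S(M)$ of $F$. Its restriction to $T^{\circ}$ is a holomorphic form of top degree with values in $\Hc$. Using the Hodge metric, we get a measure $\|\sigma\|^2$ on $T^{\circ}$ with a smooth density. It is known that
$$\int_{K\cap T^{\circ}}\|\sigma\|^2<\infty\quad\hbox{for any compact subset}\,\,K\subset T.
\leqno(1.4.2)$$
We recall the reason. Take a projective resolution $\pi:\widetilde T\to T$ which is an isomorphism over $T^{\circ}$, and such that the complement of $T^{\circ}$ is a normal crossing divisor. By \cite{Sa3}, $S(M)$ is the direct image under $\pi$ of the lowest Hodge piece of the corresponding Hodge module on $\widetilde T$. The latter is contained in $\omega_{\widetilde T}\otimes\Hc^{>-1}$, where $\Hc^{>-1}$ is the Deligne extension whose residues have eigenvalues in $(-1,0]$. By the norm estimates of \cite{CKS}, \cite{Ka}, a local section of $\Hc^{>-1}$ has Hodge norm $O(\prod_i|z_i|^{\varepsilon-1})$ for some $\varepsilon>0$, where the $z_i$ are local equations of the boundary components. This implies (1.4.2), since $\pi$ is proper.

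\bs\bs
\centerline{\bf 2. A measure on the locus of minimal exponent}
\bs\nin
In this section we prove the lower bound for the minimal exponent.
\ms\nin
{\bf 2.1.~Diagonal flows.} Let $g$ be a nonzero polynomial in $z_1,\dots,z_m$, and $Y\subset\C^m$ be a nonempty Zariski open subset which is stable under the diagonal action of $(\C^*)^m$. We call a vector field $\xi$ {\it admissible} if
$$\xi=\sum_ka_kz_k\dd_{z_k}\quad(a_k\in\R),\qquad\xi g=c(\xi)\,g\quad(c(\xi)\in\R).$$
The $a_k$ may have any signs. Put $\tr\,\xi=\sum_ka_k$, and let $\rho_{\tau}$ be the associated real flow:
$$\rho_{\tau}(z)=(e^{a_1\tau}z_1,\dots,e^{a_m\tau}z_m)\qquad(\tau\in\R).$$
\sk\nin
{\bf Proposition~2.2.} {\it Assume $\al:=\tal(g|_Y)<\infty$, and let $\Sigma$ be as in {\rm(1.2.3)}. There are an irreducible closed subvariety $T$ of $Y$ contained in $\Sigma$, and a nonzero positive Borel measure $\mu$ on $T$, with the following properties.
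\sk\nin
{\rm(a)} Compact subsets have finite measure, and proper closed subvarieties have measure zero.
\sk\nin
{\rm(b)} For every admissible $\xi$, the variety $T$ is stable under $\rho_{\tau}$, and for Borel sets $K\subset T$}
$$\mu(\rho_{\tau}K)=e^{2\la\tau}\mu(K)\quad\hbox{\it with}\quad\la=\tr\,\xi-c(\xi)\,\al.
\leqno(2.2.1)$$
\sk\nin
{\it Proof.} Let $u$ be as in (1.2), and $l$ be the smallest integer with $u\in\Gamma(Y,W_l\Phi)$. The class of $u$ in $\Gr^W_l\Phi$ is nonzero. So it has a nonzero component $v$ in a direct factor $\Phi_T$ with strict support $T$. Since $\Phi_T$ has no nonzero submodule with smaller support, the support of $v$ is $T$. Thus $T\subset\Sigma$. By (1.2.4), $v$ belongs to the lowest nonzero Hodge piece of $\Phi_T$. Set
$$M=\omega_Y\otimes\Phi_T,\qquad\sigma=dz_1\wedge\cdots\wedge dz_m\otimes v\in\Gamma(Y,S(M)).$$
With the notation of (1.4), let $\mu$ be the extension by zero of $\|\sigma\|^2$ from $T^{\circ}$ to $T$. It is nonzero, and (a) follows from (1.4.2). Note that no vector field was used in this construction.
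\sk
Let $\xi$ be admissible. As $N$ vanishes on $\Gr^W_l\Phi$, we get from (1.3.2)
$$\xi v=-c(\xi)\,\al\,v.
\leqno(2.2.2)$$
If $hv=0$ with $h\in\Oc_Y$, then $(\xi h)v=\xi(hv)-h\xi v=0$. So $\xi$ preserves the annihilator of $v$, whose zero set is $T$. Hence $\xi$ is tangent to $T$, and $T$ is stable under $\rho_{\tau}$. Passing to the right module, (2.2.2) becomes
$$\sigma\,\xi=-(\tr\,\xi-c(\xi)\,\al)\,\sigma=-\la\sigma.$$
By (1.4.1), the Lie derivative of the $\Hc$-valued form $\sigma|_{T^{\circ}}$ along $\xi$ is therefore $\la\sigma$. Its Lie derivative along $\overline{\xi}$ vanishes since it is holomorphic, and $\rho_{\tau}$ is the flow of $\xi+\overline{\xi}$. So along any trajectory contained in $T^{\circ}$ we have
$$\rho_{\tau}^*\sigma=e^{\la\tau}\sigma,
\leqno(2.2.3)$$
where the fibers of $\Hc$ are identified by parallel transport.
\sk
This parallel transport preserves the Hodge metric. Indeed, $\nabla_{\xi}$ preserves the Hodge filtration of $\Hc$ by (1.3.3) and (1.4.1), and so does $\nabla_{\overline{\xi}}$ since the filtration is holomorphic. The real structure and the polarization are flat. Thus all the data defining the Hodge metric are constant along the trajectory. It follows from (2.2.3) that
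$$\rho_{\tau}^*\|\sigma\|^2=e^{2\la\tau}\|\sigma\|^2$$
at every point whose trajectory is contained in $T^{\circ}$. The other points lie in the image of $\R\times(T\setminus T^{\circ})$ under the flow. This image is stable under $\rho_{\tau}$, and it has measure zero, since $T\setminus T^{\circ}$ has real codimension at least $2$ in $T$. So (2.2.1) follows. This finishes the proof of Proposition~(2.2).
\ms
We return to the notation of (1.1), so that $g=\sum_jy_jf_j$. For $e\in\{d_1,\dots,d_r\}$, put
$$\beta(e)=r+\frac{|w|-|d|}{e},\qquad U_e=\bigcup_{d_j\les e}\{y_j\ne0\}\subset X\times\C^r.$$
Note that $\beta(d_r)=\al_r$ and $U_{d_r}=U$.
\ms\nin
{\bf Proposition~2.3.} {\it For any $e\in\{d_1,\dots,d_r\}$, we have}
$$\tal(g|_{U_e})\ges\min\Bigl(\tal'_Z,\,\,\min_{d_j\les e}\beta(d_j)\Bigr).$$
\sk\nin
{\it Proof.} Set $\al=\tal(g|_{U_e})$. We may assume $\al<\tal'_Z$. Apply Proposition~(2.2) to $Y=U_e$. By (1.1.1) the set $\Sigma$ does not meet $U'$, and hence
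$$T\subset\{x=0\}.$$
Among the indices $j$ such that $y_j$ does not vanish identically on $T$, choose $j_0$ with the smallest degree, and put $a=d_{j_0}$. We have $a\les e$, since $T\subset U_e$. Consider
$$\xi=\sum_j(d_j-a)\,y_j\dd_{y_j}-\sum_iw_i\,x_i\dd_{x_i}.$$
We have $\xi g=-ag$ and $\tr\,\xi=|d|-ra-|w|$. So $\xi$ is admissible, and the exponent in (2.2.1) is
$$\la=|d|-ra-|w|+a\al=a\,(\al-\beta(a)).
\leqno(2.3.1)$$
\sk
By Proposition~(2.2)(a) there is a compact subset $K\subset T\cap\{y_{j_0}\ne0\}$ with $\mu(K)>0$. The coordinates having negative weight for $\xi$ are the $x_i$ and the $y_j$ with $d_j<a$, and all of them vanish on $T$. So the union of the $\rho_{\tau}K$ for $\tau\les0$ is bounded. On this union $|y_{j_0}|$ has a positive lower bound, since $y_{j_0}$ is invariant under the flow. Its closure $K'$ in $X\times\C^r$ is therefore a compact subset of $U_e$. It is contained in $T$, since $T$ is closed in $U_e$. We get
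$$e^{2\la\tau}\mu(K)=\mu(\rho_{\tau}K)\les\mu(K')<\infty\qquad(\tau\les0).$$
Letting $\tau\to-\infty$, we see that $\la\ges0$. By (2.3.1) this means $\al\ges\beta(a)$. This finishes the proof of Proposition~(2.3).

\bs\bs
\centerline{\bf 3. Proofs of the main theorems}
\bs\nin
In this section we deduce the assertions stated in the introduction.
\ms\nin
{\bf 3.1.~Proof of Theorem~1.} We have $\tal_Z\les\tal'_Z$ by (1.1.1), and $\tal_Z\les\al_r$ by (0.1). Since $|w|\ges|d|$, we have $\beta(d_j)\ges\beta(d_r)=\al_r$ for every $j$. So Proposition~(2.3) with $e=d_r$ gives $\tal_Z\ges\min(\tal'_Z,\al_r)$. This finishes the proof of Theorem~1.
\ms\nin
{\bf 3.2.~Proof of Theorem~2.} Here $\tal_Z\les\al_r<r$, and hence $\tal_Z=\lct(X,Z)$ by (1.1.1). The summation formula \cite{Ta}, \cite{JM} says that the multiplier ideals satisfy
$$\Jc\bigl((f_1,\dots,f_r)^{\kappa}\bigr)=\sum_{c_1+\cdots+c_r=\kappa}\Jc\bigl(f_1^{c_1}\cdots f_r^{c_r}\bigr)\qquad(\kappa\ges0),$$
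where the $c_j$ are nonnegative. A sum of ideals of a local ring is the unit ideal if and only if one of them is. So $\lct(X,Z)$ is the supremum of $\sum_jc_j$ over the $c\in\R_{\ges0}^r$ such that
$$\psi_c:=\prod_j|f_j|^{-2c_j}$$
is integrable near the origin. Consider the sets
$$A_k=\bigl\{x\in X\,\big|\,2^{-k-1}\les\max_i|x_i|^{1/w_i}\les2^{-k}\bigr\}\qquad(k\in\Z).$$
By homogeneity,
$$\int_{A_k}\psi_c=4^{-k(|w|-\sum_jc_jd_j)}\int_{A_0}\psi_c.$$
So $\psi_c$ is integrable near the origin if and only if it is locally integrable on $X\setminus\{0\}$ and $\sum_jc_jd_j<|w|$. Local integrability on $X\setminus\{0\}$ implies $c\in P$. Conversely, if $c\in P$ and $\sum_jc_jd_j\les|w|$, then $(1-\varepsilon)c$ satisfies both conditions for $0<\varepsilon<1$. The supremum is thus the maximum in the statement, which is taken over a compact set. This finishes the proof of Theorem~2.
\ms\nin
{\bf 3.3.~Proof of Corollary~1.} Put $e_i=|w|-d_1-\cdots-d_i$, with $e_0=|w|$. Then
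$$\al_{i+1}-\al_i=e_i\Bigl(\frac{1}{d_{i+1}}-\frac{1}{d_i}\Bigr).
\leqno(3.3.1)$$
If $|w|\ges|d|$, this shows $\min_i\al_i=\al_r$, and the assertion follows from Theorem~1.
\sk
Assume $|w|<|d|$, and let $p$ be the smallest index with $e_p<0$. By (3.3.1) we have $\min_i\al_i=\al_p$. The hypothesis implies $P=[0,1]^r$, since each $H_j\setminus\{0\}$ is nonempty. As the $d_j$ are nondecreasing, the maximum in Theorem~2 is attained at
$$c_1=\cdots=c_{p-1}=1,\qquad c_p=e_{p-1}/d_p,\qquad c_j=0\,\,\,(j>p).$$
Its value is $\al_p$. Since $\tal_Z\les\tal'_Z$, the first assertion follows. In the transversal case the pair is log canonical outside the origin and $\tal'_Z=\infty$, so we get the last assertion.
\ms\nin
{\bf 3.4.~Proof of Corollary~2.} A local complete intersection of codimension $r$ is $k$-Du Bois if and only if its minimal exponent is at least $r+k$, see \cite{CDMO}, \cite{MP2}. It is $k$-rational if and only if the inequality is strict, see \cite{CDM1}. So (i) follows from Theorem~1 if $|w|\ges|d|$. If $|w|<|d|$, then $\tal_Z<r$ by (0.1), and both sides of each equivalence are false.
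\sk
For (ii), consider the polynomials
$$h_{j,\theta}(x)=\theta^{-d_j}h_j(\theta^{w_1}x_1,\dots,\theta^{w_n}x_n)\in\C[x,\theta].$$
They define $Z$ for $\theta=0$, and a germ isomorphic to the given one for $\theta\ne0$. By the semicontinuity of the fiber dimension, all these germs have codimension $r$. The semicontinuity of the minimal exponent shows that the given germ has minimal exponent at least $\tal_Z$, and $\tal_Z=\al_r$ by Theorem~1. The opposite inequality is the bound recalled at the end of (1.1).
\ms\nin
{\bf 3.5.~Proof of Theorem~3.} By Theorem~1 we have $\al:=\tal(g|_U)=\al_r$. Let $u$ and $\Sigma$ be as in (1.2) for $Y=U$. We first show
$$\Sigma\subset\Lambda:=\{(x,y)\in U\mid x=0,\,\,y_j=0\,\,\hbox{if}\,\,d_j<d_r\}.
\leqno(3.5.1)$$
The set $\Sigma$ does not meet $U'$, since $\al<\tal'_Z$. This proves (3.5.1) if all the degrees are equal. Otherwise let $e$ be the largest degree smaller than $d_r$, so that $U\setminus\Lambda=U'\cup U_e$. As $|w|>|d|$, we have $\beta(d_j)>\al$ for $d_j\les e$. So $\Sigma$ does not meet $U_e$ by Proposition~(2.3), and (3.5.1) follows.
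\sk
Now put
$$\eta=\sum_iw_i\,x_i\dd_{x_i}+\sum_j(d_r-d_j)\,y_j\dd_{y_j}.$$
This involves only the coordinates defining $\Lambda$. By Kashiwara's equivalence it acts diagonalizably on the sections of any $\D_U$-module supported on $\Lambda$, and in particular on those of $\D_Uu$. On the other hand $\eta g=d_rg$, and $\eta$ commutes with $N$. So (1.3.2) gives
$$(\eta+d_r\al)^ku=(-d_rN)^ku\qquad(k\ges1).$$
This vanishes for $k\gg0$, and hence already for $k=1$. Thus $Nu=0$. By (1.2.5), and since $\al\ne1$, the number $-\al$ is a simple root of the Bernstein-Sato polynomial of $g|_U$.
\sk
It remains to pass from $U$ to $X\times\C^r$, where $b_g(s)=(s+1)\,b_Z(s)$ by a theorem of Musta\c{t}\u{a} \cite{Mu}. Let $Q$ be the generalized eigenspace of $s$ for the eigenvalue $-\al$ in
$$\D[s]g^s/\D[s]g^{s+1},\qquad\hbox{where}\quad\D=\D_{X\times\C^r}.$$
It is generated over $\D[s]$ by the projection $v$ of $g^s$. We have shown that $Q|_U\ne0$ and $(s+\al)Q|_U=0$. So $v':=(s+\al)v$ is supported on $\{y=0\}$. The operator $\eta_0=\sum_jy_j\dd_{y_j}$ acts on such sections diagonalizably with integer eigenvalues, again by Kashiwara's equivalence. But $\eta_0g^s=sg^s$ implies $\eta_0v'=sv'$, so that $v'$ is annihilated by a power of $\eta_0+\al$. As $\al\notin\Z$, we get $v'=0$, that is, $(s+\al)Q=0$. This finishes the proof of Theorem~3.

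\bs\bs
\centerline{\bf 4. Examples}
\bs\nin
In this section we illustrate the cases not covered by the equality in \cite{CDM2}.
\ms\nin
{\bf Examples~4.1.} (i) Take $m\ges5$ variables of weight $1$, one of weight $2$, and one of weight $3$. Let $f_1,f_2$ be general of degrees $4$ and $6$. The common zeros of the polynomials of degree $4$ form the last coordinate axis, which meets $H_2$ only at the origin. So $Z$ has an isolated singularity by Bertini's theorem, and Theorem~1 gives
$$\tal_Z=2+\frac{m-5}{6}.$$
By Theorem~3, $-\tal_Z$ is a simple root of $b_Z(s)$ if $m\not\equiv5$ mod $6$.
\ms
(ii) Let all the weights be $1$, and assume $2\les a<b$ and $n\ges a+b$. Take $f_1=x_1^a+\cdots+x_{n-1}^a$, and let $f_2$ be general of degree $b$. Then $Z$ has an isolated singularity. The equation of degree $a$ is unique up to a constant, and it is singular along a line. So the transversality condition fails for every choice of homogeneous generators. Theorem~1 gives nevertheless
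$$\tal_Z=2+\frac{n-a-b}{b}.$$
\sk
(iii) Let $Z$ be the cone over a complete intersection in $\bP^{n-1}$ whose singularities are ordinary double points, where $r\ges2$ and $n\ges|d|$. The difference between the minimal exponent and the codimension does not depend on the embedding \cite{CDMO}. So
$$\tal'_Z\ges r-1+\frac{n-r}{2}\ges\frac n2\ges\al_r.$$
Thus $\tal_Z=\al_r$, whatever the number and the position of the double points.
\ms\nin
{\bf Example~4.2.} Let $n=3$, with all the weights equal to $1$, and
$$f_1=x_1^4+x_2^4,\qquad f_2=x_1^5+x_3^5.$$
Then $Z$ is a reduced union of $20$ lines, and it has an isolated singularity. Outside the origin, $H_1+H_2$ has normal crossings except along two lines. One of them lies on exactly four planes, those of $H_1$, and the other on exactly five, those of $H_2$. So $P=[0,\frac12]\times[0,\frac25]$. The maximum in Theorem~2 is attained at $(\frac12,\frac15)$, and we get
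$$\tal_Z=\tfrac{7}{10}<\tfrac34=\min(\al_1,\al_2).$$
So for $|w|<|d|$ the inequality (0.1) can be strict for an isolated singularity.

\end{document}
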